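\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}

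\title{Weingarten Calculus in Arbitrary Degree:\\ Recursions in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collins and Matsumoto showed that, for $k<n$, the unitary Weingarten function of degree $k$ in dimension $n$ is the convolution of an explicit ascension function with the Weingarten function in dimension $n-1$. They found a variant for $k=n$ and left open whether such a formula exists in higher degree. We give one for all $k$ and $n$, and for the unitary, orthogonal and symplectic groups. It expresses the Moore--Penrose Weingarten function in dimension $n$ through those of degrees $k,k-1,\dots,k-\lfloor k/n\rfloor$ in dimension $n-1$, and its first term is the formula of Collins and Matsumoto. We show that this drop in degree is the smallest possible for a convolution formula, and we determine when a single term suffices. A second recursion, also valid in all degrees, has coefficients in closed form. All proofs are algebraic.
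\end{abstract}

\section{Introduction}

\subsection{Weingarten calculus}

For a Haar-distributed matrix $(u_{ij})$ in $\UU(n)$, the Weingarten formula \cite{Collins,CS} reads
\[
\mathbb{E}\bigl[u_{i_1j_1}\cdots u_{i_kj_k}\overline{u_{i_1'j_1'}\cdots u_{i_k'j_k'}}\bigr]
=\sum_{\sigma,\tau\in S_k}w(\sigma\tau^{-1})\prod_{s=1}^k\delta(i_{\sigma(s)},i_s')\,\delta(j_{\tau(s)},j_s').
\]
Here $w$ may be any class function on $S_k$ such that
\begin{equation}\label{eq:pseudo}
G_{k,n}*w*G_{k,n}=G_{k,n},
\end{equation}
where $G_{k,n}(\sigma)$ is $n$ raised to the number of cycles of $\sigma$, and $*$ is convolution. We call such a $w$ a \emph{Weingarten function of degree $k$ and dimension $n$}. It is unique only when $k\le n$. In every degree there is a canonical choice, the Moore--Penrose inverse $W_{k,n}$ of $G_{k,n}$. The orthogonal and symplectic groups have a parallel theory, with perfect matchings in place of permutations \cite{CS,CM09,Matsumoto}.

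\subsection{The problem of high degree}

Using the factorization of a Haar matrix into complex reflections from \cite{BNN}, Collins and Matsumoto \cite[Theorem~3.3]{CM} proved that
\begin{equation}\label{eq:CM}
W_{k,n}=\as_{k,n}*W_{k,n-1}\qquad\text{for }k<n.
\end{equation}
Their \emph{ascension function} $\as_{k,n}$ is a short alternating sum that depends only on the number of fixed points of a permutation. They observed that \eqref{eq:CM} already fails for $k=n=2$, and they gave a substitute for $k=n$ \cite[Theorem~3.10]{CM}. They left open whether an analogous equation exists in general \cite[Section~3.3]{CM}. They also asked for an algebraic proof of \eqref{eq:CM}, and announced an orthogonal version of their results.

Other methods do reach the range $k>n$. The expansion of $W_{k,n}$ in characters or spherical functions holds in every degree \cite{CS,CM09,Matsumoto}. Gorin and L\'opez \cite{GL} compute any monomial integral on a classical group by a recursion on the number of columns that occur in the monomial, and \cite{CM} reduces any such integral on $\UU(n)$ to moments of reflections. These methods evaluate integrals. Our aim is to relate the Weingarten functions themselves in consecutive dimensions.

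\subsection{Main results}

Our first main result, Theorem~\ref{thm:main}, removes the restriction in \eqref{eq:CM}. For all $k\ge0$ and $n\ge1$, and for each of $\UU(n)$, $\OO(n)$ and $\Sp(n)$,
\begin{equation}\label{eq:intro}
W_{k,n}=\sum_{q=0}^{\lfloor k/n\rfloor}\as^{(q)}_{k,n}*\bigl(W_{k-q,n-1}\circ\one_q\bigr).
\end{equation}
Here $\circ$ is the induction product, $\one_q$ is the constant function $1$ in degree $q$, and $\as^{(0)}_{k,n}=\as_{k,n}$. The \emph{higher ascension functions} $\as^{(q)}_{k,n}$ are explicit products of functions that depend only on the numbers of cycles and of fixed points. Their definition involves no characters and no inverses. For $k<n$, only the term $q=0$ is present, and we recover \eqref{eq:CM}.

The upper limit of the sum is optimal. By Theorem~\ref{thm:optimal}, every convolution formula for $W_{k,n}$ in terms of the functions $W_{j,n-1}$ must use a degree $j\le k-\lfloor k/n\rfloor$. Moreover, a formula with the single term $a*(W_{k-q,n-1}\circ\one_q)$ exists if and only if $q$ is $\lfloor k/n\rfloor$ or $\lceil k/n\rceil$. We have no closed form for this coefficient $a$ in general, whereas the coefficients in \eqref{eq:intro} are explicit.

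Our second main result, Theorem~\ref{thm:closed}, is another recursion from dimension $n-1$ to dimension $n$, again for all degrees and all three groups. It uses every degree $j\le k$. In return, its coefficients are products of two alternating sums of the same kind as $\as_{k,n}$, and it accepts arbitrary Weingarten functions as input.

Section~\ref{sec:setting} sets up a common language for the three groups and proves a lemma on loops, which gives an algebraic proof of \eqref{eq:CM}. The two recursions are treated in Sections~\ref{sec:main} and~\ref{sec:closed}.

Throughout, the parameter $\alpha$ records the group:
\[
\alpha=1\ \text{ for }\UU(n),\qquad \alpha=2\ \text{ for }\OO(n),\qquad \alpha=\tfrac12\ \text{ for }\Sp(n)\subset\UU(2n).
\]
For a partition $\lambda$, we write $\ell(\lambda)$ for its length and $\ff(\lambda)$ for its number of parts equal to $1$, and we put
\[
[z]_\lambda=\prod_{(i,j)\in\lambda}\bigl(z+\alpha(j-1)-(i-1)\bigr).
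\]
Thus $[z]_{(r)}=z(z+\alpha)\cdots(z+(r-1)\alpha)$ and $[z]_{(1^r)}=z(z-1)\cdots(z-r+1)$. We have $[z]_\lambda>0$ if $\ell(\lambda)<z+1$. For an integer $n\ge0$, we have $[n]_\lambda=0$ if and only if $\ell(\lambda)>n$.

\section{Ascension functions for the classical groups}\label{sec:setting}

\subsection{The convolution algebras}

For $I\subset\{1,\dots,2k\}$, let $\M(I)$ be the set of perfect matchings of $I$, regarded as sets of pairs. When $\alpha=1$, we admit only matchings in which each pair joins an odd and an even number. We write $\M_k=\M(\{1,\dots,2k\})$, so that $\M_k$ is a copy of $S_k$ when $\alpha=1$.

Let $|I|=2j$ and $\fa,\fb\in\M(I)$. Superposing $\fa$ and $\fb$ gives loops of lengths $2\rho_1\ge2\rho_2\ge\cdots$, a common pair being a loop of length $2$. We call $\rho\vdash j$ the \emph{type} of $(\fa,\fb)$, and write $\ell(\fa,\fb)=\ell(\rho)$. Let $\Z_j$ be the space of complex functions on partitions of $j$. We identify $f\in\Z_j$ with the symmetric matrix
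\begin{equation}\label{eq:matrix}
f(\fa,\fb)=\eta^{\ell(\rho)-j}f(\rho),\qquad
\eta=\begin{cases}1&\text{if }\alpha\in\{1,2\},\\-2&\text{if }\alpha=\frac12.\end{cases}
\end{equation}
These are exactly the matrices invariant under relabelling of $I$ (preserving parity if $\alpha=1$). They form a commutative algebra, whose product we denote by $*$. Its unit $\delta_j$ is the indicator function of $(1^j)$. For $\alpha=1$, it is the convolution algebra of class functions on $S_j$.

Put
\[
G_{k,z}(\rho)=z^{\ell(\rho)},\qquad \one_k=G_{k,1},\qquad \varepsilon_k=(-1)^kG_{k,-\alpha}.
\]
For $\alpha=1$, the function $\varepsilon_k$ is the sign. The Gram matrix of the invariant tensors indexed by $\M_k$ is $G_{k,n}(\fm,\fn)$ for $\UU(n)$ and $\OO(n)$. For $\Sp(n)$, it is $2^k\sgn(\fm)\sgn(\fn)G_{k,n}(\fm,\fn)$, with the signs of \cite[Section~2.3]{Matsumoto}.

In all three cases, we call $w\in\Z_k$ a Weingarten function if it satisfies \eqref{eq:pseudo}, and we let $W_{k,n}$ be the Moore--Penrose inverse of $G_{k,n}$. The Weingarten matrix is $w(\fm,\fn)$ for $\UU(n)$ and $\OO(n)$, and $2^{-k}\sgn(\fm)\sgn(\fn)w(\fm,\fn)$ for $\Sp(n)$. We allow $n=0$, in which case $W_{0,0}=1$ and $W_{k,0}=0$ for $k>0$.

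The \emph{induction product} of $f\in\Z_j$ and $g\in\Z_q$ is the element of $\Z_{j+q}$ given by
\[
(f\circ g)(\rho)=\sum_S f(\rho_S)\,g(\rho_{S^c}).
\]
The sum is over the subsets $S\subset\{1,\dots,\ell(\rho)\}$ for which $\rho_S=(\rho_i)_{i\in S}$ has size $j$. We write $f^{\circ q}$ for the $q$-th power of $f$ under this product.

\subsection{Jack polynomials}

Let $P_\lambda$ be the monic Jack symmetric function with parameter $\alpha$. In terms of the arm $a(s)$ and leg $l(s)$ of a cell $s$, put
\[
c_\lambda=\prod_{s\in\lambda}(\alpha a(s)+l(s)+1),\qquad
c'_\lambda=\prod_{s\in\lambda}(\alpha a(s)+l(s)+\alpha).
\]
Expand $J_\lambda=c_\lambda P_\lambda=\sum_\rho\theta^\lambda_\rho p_\rho$ in power sums, and define the Fourier transform of $f\in\Z_k$ by
\[
\widehat f(\lambda)=\sum_{\rho\vdash k}\theta^\lambda_\rho f(\rho),\qquad\lambda\vdash k.
\]
We use the following standard facts from \cite[Chapters~VI and~VII]{Macdonald}.
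\begin{enumerate}
\item[(J1)] The $J_\lambda$ are orthogonal for the scalar product $\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}z_\rho\alpha^{\ell(\rho)}$, and $\langle J_\lambda,J_\lambda\rangle=c_\lambda c'_\lambda$. Here $z_\rho$ is the order of the centralizer of a permutation of cycle type $\rho$.
\item[(J2)] We have $\widehat{G_{k,z}}(\lambda)=[z]_\lambda$.
\item[(J3)] In $n$ variables, $P_\lambda$ vanishes if $\ell(\lambda)>n$, and the other $P_\lambda$ are linearly independent. Moreover, $P_{\nu+(1^n)}=x_1\cdots x_nP_\nu$ for $\ell(\nu)\le n$.
\item[(J4)] We have $P_\lambda(x,y)=\sum_{\mu\subset\lambda}P_\mu(x)P_{\lambda/\mu}(y)$. The value $\psi_{\lambda/\mu}$ of $P_{\lambda/\mu}$ at the single variable $y=1$ is positive if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$, which we write as $\mu\prec\lambda$. It is zero otherwise.
\item[(J5)] The map $f\mapsto\widehat f$ is bijective, and $\widehat{f*g}=\widehat f\,\widehat g$.
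\end{enumerate}
Fact (J5) is the character theory of $S_k$ for $\alpha=1$, and the theory of zonal spherical functions for $\alpha=2$. The case $\alpha=\frac12$ follows from the case $\alpha=2$, from \eqref{eq:matrix}, and from the duality $\theta^\lambda_\rho(\frac12)=(-2)^{\ell(\rho)-k}\theta^{\lambda'}_\rho(2)$.

Consequently, $w$ is a Weingarten function in dimension $n$ if and only if
\begin{equation}\label{eq:what}
\widehat w(\lambda)=\frac1{[n]_\lambda}\qquad\text{whenever }\ell(\lambda)\le n.
\end{equation}
Among these functions, $W_{k,n}$ is the one whose transform vanishes for $\ell(\lambda)>n$.

\begin{Lemma}\label{lem:rect}
Let $\ell(\nu)\le n$ and $\lambda=\nu+(q^n)$. Then
\[
[z]_\lambda=[z]_{(q^n)}[z+q\alpha]_\nu,\qquad
\frac{c_\lambda}{c_\nu}=\frac{[n]_\lambda}{[n]_\nu},\qquad
\frac{c'_\lambda}{c'_\nu}=\frac{[n+\alpha-1]_\lambda}{[n+\alpha-1]_\nu}.
\]
\end{Lemma}

\begin{proof}
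The first identity is immediate from the definition. For the other two, it suffices to take $q=1$. Inserting a first column of height $n$ leaves the old arms and legs unchanged, and creates cells with arm $\nu_i$ and leg $n-i$ for $1\le i\le n$. Now compare with $[z]_\lambda/[z]_\nu=\prod_{i=1}^n(z+\alpha\nu_i-i+1)$.
\end{proof}

\begin{Lemma}\label{lem:ind}
Let $f\in\Z_j$.
\begin{enumerate}
\item[\rm(i)] For any $g\in\Z_q$, the value $\widehat{f\circ g}(\lambda)$ is a linear combination of the values $\widehat f(\mu)$ with $\mu\subset\lambda$. For $g=\one_q$,
\[
\widehat{f\circ\one_q}(\lambda)=\sum_{\mu\prec\lambda,\ |\mu|=j}\psi_{\lambda/\mu}\frac{c_\lambda}{c_\mu}\widehat f(\mu).
\]
\item[\rm(ii)] Let $\lambda\vdash j+qn$ with $\ell(\lambda)\le n$. Then
\[
\widehat{\varepsilon_n^{\circ q}\circ f}(\lambda)=
\begin{cases}
0&\text{if }\lambda_n<q,\\[1mm]
\dfrac{[n+\alpha-1]_\lambda}{[n+\alpha-1]_\nu}\,\widehat f(\nu)&\text{if }\lambda=\nu+(q^n).
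\end{cases}
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The linear functional $p_\rho(x)p_\sigma(y)\mapsto f(\rho)g(\sigma)$ sends $J_\lambda(x,y)$ to $\widehat{f\circ g}(\lambda)$. Hence (i) follows from (J4).

For (ii), consider the characteristic map
\[
\ch f=\sum_\rho\frac{f(\rho)}{z_\rho\alpha^{\ell(\rho)}}\,p_\rho=\sum_\nu\frac{\widehat f(\nu)}{c'_\nu}\,P_\nu,
\]
where the second equality is (J1). The first expression shows that $\ch(f\circ g)=\ch f\cdot\ch g$, and that $\ch\varepsilon_n$ is the elementary symmetric function $e_n$. By (J3), in $n$ variables we have
\[
\ch(\varepsilon_n^{\circ q}\circ f)=\sum_{\ell(\nu)\le n}\frac{\widehat f(\nu)}{c'_\nu}\,P_{\nu+(q^n)}.
\]
Comparing coefficients and applying Lemma~\ref{lem:rect} gives (ii).
\end{proof}

\subsection{Ascension and descension functions}

\begin{Definition}\label{def:asds}
The \emph{ascension function} (for $z>0$) and the \emph{descension function} (for $z\ge0$) are the elements of $\Z_k$ given by
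\[
\as_{k,z}(\rho)=\sum_{t=0}^{\ff(\rho)}\binom{\ff(\rho)}t\frac{(-1)^{k-t}}{[z]_{(k-t)}},\qquad
\ds_{k,z}(\rho)=(-1)^{k-\ell(\rho)}\sum_{t=0}^{\ff(\rho)}\binom{\ff(\rho)}t\frac{\alpha^{\ell(\rho)-t}}{[z]_{(1^{k-t})}}.
\]
In the second sum, terms whose denominator vanishes are omitted.
\end{Definition}

For $\alpha=1$, these are the functions of \cite{CM}. The omission of terms extends the descension function to degrees that exceed the dimension.

\begin{Proposition}\label{prop:asds}
If $\lambda\vdash k$ and $\ell(\lambda)<z+1$, then
\[
\widehat{\as_{k,z}}(\lambda)=\frac{[z-1]_\lambda}{[z]_\lambda},\qquad
\widehat{\ds_{k,z}}(\lambda)=\frac{[z+\alpha]_\lambda}{[z]_\lambda}.
\]
\end{Proposition}

For $\alpha=1$ in the invertible range, this is in \cite[Section~3.2]{CM}. Ratios of this form are the transforms of the Weingarten functions of Grassmannians \cite{CDM,CD}, and the proposition can also be derived from the binomial formula for Jack polynomials \cite{OO}. We prove it by counting loops, because Section~\ref{sec:closed} needs the finer statement that this argument gives.

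\subsection{Proof of the proposition}

Let $u\in\{1,-\alpha\}$. Put $\xi_r(z)=[z]_{(r)}$ if $u=1$, and $\xi_r(z)=[z]_{(1^r)}$ if $u=-\alpha$. Among partitions $\mu\vdash r$, the number $[1]_\mu$ is nonzero only for $(r)$, and $[-\alpha]_\mu$ is nonzero only for $(1^r)$. Therefore
\begin{equation}\label{eq:rankone}
G_{r,u}*G_{r,z}=\xi_r(z)\,G_{r,u}.
\end{equation}
Fix $\fs\in\M_k$. For a subset $T\subset\fs$ of $r$ pairs, define a function on $\M_k$ by
\[
v_T(\fm)=\begin{cases}G_{r,u}(T,\fm')&\text{if }\fm=(\fs\setminus T)\sqcup\fm',\\0&\text{if }\fs\setminus T\not\subset\fm.\end{cases}
\]

\begin{Lemma}\label{lem:loops}
Let $B\subset\fs$ and $\fn\in\M_k$, and assume that $\xi_k(z)\ne0$. Then
\[
\sum_{B\subset T\subset\fs}\frac{(-1)^{|T|-|B|}}{\xi_{|T|}(z)}\sum_{\fm\in\M_k}v_T(\fm)\,G_{k,z}(\fm,\fn)
=\eta^{\ell(\fs,\fn)-k}\prod_C\omega(C).
\]
The product is over the loops $C$ formed by $\fs$ and $\fn$. The weight $\omega(C)$ is $z-u$ if no $\fs$-pair of $C$ lies in $B$, it is $u$ if all of them lie in $B$, and it is $0$ otherwise.
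\end{Lemma}

\begin{proof}
Fix $T$ with $|T|=r$. Suppose that $x$ of the loops contain a pair of $T$ and that $y$ do not. Superposing $\fs\setminus T$ and $\fn$ gives these $y$ loops together with $r$ paths of odd length. The endpoints of the paths define a matching $\fn'$ of the points covered by $T$, and $\ell(T,\fn')=x$. For $\fm=(\fs\setminus T)\sqcup\fm'$, we have $\ell(\fm,\fn)=y+\ell(\fm',\fn')$, so that
\[
G_{k,z}(\fm,\fn)=\eta^{r-k}(\eta z)^y\,G_{r,z}(\fm',\fn').
\]
By \eqref{eq:rankone}, the inner sum in the lemma equals
\[
\eta^{r-k}(\eta z)^y\,\xi_r(z)\,G_{r,u}(T,\fn')=\xi_r(z)\,\eta^{\ell(\fs,\fn)-k}u^xz^y.
\]
The signed sum of $u^xz^y$ over $T$ factorizes over the loops. A loop with no pair in $B$ contributes $z$ when it avoids $T$, and a total of $-u$ from the nonempty subsets of its pairs. A loop with a pair in $B$ contributes $u\,(1-1)^d$, where $d$ is the number of its $\fs$-pairs outside $B$.
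\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asds}]
Definition~\ref{def:asds} can be rewritten as
\[
\as_{k,z}=\sum_{r}\frac{(-1)^r}{[z]_{(r)}}\,\delta_{k-r}\circ G_{r,1},\qquad
\ds_{k,z}=\sum_{r}\frac{(-1)^r}{[z]_{(1^r)}}\,\delta_{k-r}\circ G_{r,-\alpha}.
\]
Since $\sum_{|T|=r}v_T(\fm)=(\delta_{k-r}\circ G_{r,u})(\fs,\fm)$, Lemma~\ref{lem:loops} with $B=\varnothing$ gives
\begin{equation}\label{eq:asG}
\as_{k,z}*G_{k,z}=G_{k,z-1},\qquad \ds_{k,z}*G_{k,z}=G_{k,z+\alpha}.
\end{equation}
The first identity holds for all $z>0$, and the second for all non-integer $z>0$. By (J2), this proves the proposition except for $\ds_{k,z}$ at an integer $z\ge\ell(\lambda)$.

In that case, Lemma~\ref{lem:ind}(ii), with $n=r$ and $q=1$, shows that the terms with $r>\ell(\lambda)$ do not contribute to $\widehat{\ds_{k,z}}(\lambda)$. The other terms have nonzero denominators, so the formula follows by continuity in $z$.
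\end{proof}

For $z=n>k$, the first identity in \eqref{eq:asG} is equivalent to \eqref{eq:CM}. This is an algebraic proof of the kind requested in \cite[Remark~3.8]{CM}.

\section{A recursive formula in arbitrary degree}\label{sec:main}

\subsection{Higher ascension functions}

For integers $n,q\ge1$ and $m\ge0$, put $h=n-1+(q+1)\alpha$. Note that $h\ge n$. Define $L^{(q)}_{m,n}\in\Z_m$ by
\[
L^{(q)}_{m,n}=
\begin{cases}
\as_{m,n+1}*\as_{m,n+2}*\cdots*\as_{m,h}&\text{if $h$ is an integer},\\
\as_{m,n+1}*\as_{m,n+2}*\cdots*\as_{m,h+1/2}*\ds_{m,h}&\text{otherwise}.
\end{cases}
\]
An empty product means $\delta_m$. The second case occurs only for $\alpha=\frac12$ and even $q$. By Proposition~\ref{prop:asds}, the transforms telescope:
\begin{equation}\label{eq:Lhat}
\widehat{L^{(q)}_{m,n}}(\nu)=\frac{[n]_\nu}{[h]_\nu}\qquad\text{for }\ell(\nu)\le n.
\end{equation}

\begin{Definition}\label{def:higher}
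The \emph{higher ascension functions} in $\Z_k$ are $\as^{(0)}_{k,n}=\as_{k,n}$ and, for $1\le q\le k/n$ and $m=k-qn$,
\[
\as^{(q)}_{k,n}=\frac{\varepsilon_n^{\circ q}\circ\bigl(\as_{m,n+q\alpha}*\as_{m,n+q\alpha}*\ds_{m,n-1}*L^{(q)}_{m,n}\bigr)}{[n]_{(q)}^2\,[n+\alpha-1]_{(q^n)}}.
\]
\end{Definition}

\begin{Theorem}\label{thm:main}
For each of the groups $\UU(n)$, $\OO(n)$ and $\Sp(n)$, and for all $k\ge0$ and $n\ge1$,
\[
W_{k,n}=\sum_{q=0}^{\lfloor k/n\rfloor}\as^{(q)}_{k,n}*\bigl(W_{k-q,n-1}\circ\one_q\bigr).
\]
More precisely, the transform of the $q$-th term is $1/[n]_\lambda$ if $\ell(\lambda)\le n$ and $\lambda_n=q$, and it is zero otherwise.
\end{Theorem}

Since both sides involve only Moore--Penrose inverses, the formula can be iterated down to dimension $0$. This expresses every $W_{k,n}$ through ascension and descension functions, which extends \cite[Proposition~3.11]{CM} to all degrees.

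\begin{Example}\label{ex:22}
Let $k=n=2$, and list the values of a function at $(1,1)$ and $(2)$. The terms $q=0$ and $q=1$ add up to $W_{2,2}$ as follows:
\begin{align*}
\UU(2)&:\quad(\tfrac1{12},\tfrac1{12})+(\tfrac14,-\tfrac14)=(\tfrac13,-\tfrac16),\\
\OO(2)&:\quad(\tfrac1{24},\tfrac1{24})+(\tfrac13,-\tfrac16)=(\tfrac38,-\tfrac18),\\
\Sp(2)&:\quad(\tfrac2{15},\tfrac2{15})+(\tfrac16,-\tfrac13)=(\tfrac3{10},-\tfrac15).
\end{align*}
In the first line, the term $q=1$ accounts for the discrepancy between $\frac1{12}$ and $\frac13$ noted in \cite{CM}.
\end{Example}

\begin{Example}
Consider $\UU(2)$ and $k=3$, and list values at $(1,1,1)$, $(2,1)$ and $(3)$. The term $q=0$ is the constant $\frac1{144}$. For $q=1$, we have
\[
\as^{(1)}_{3,2}=\tfrac18\cdot\bigl(\tfrac23\bigr)^3\cdot2\cdot(\varepsilon_2\circ\delta_1)=\tfrac2{27}\,(3,-1,0),\qquad
W_{2,1}\circ\one_1=\tfrac14\,(3,1,0).
\]
Their convolution is $\frac1{18}(2,0,-1)$. Hence $W_{3,2}=\frac1{144}(17,1,-7)$, as the character expansion confirms.
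\end{Example}

\subsection{Proof of the theorem}

Every $\lambda\vdash k$ with $\ell(\lambda)\le n$ satisfies $\lambda_n\le k/n$. It is therefore enough to prove the statement about the $q$-th term. Put $F_q=W_{k-q,n-1}\circ\one_q$. By Lemma~\ref{lem:ind}(i),
\begin{equation}\label{eq:Fq}
\widehat{F_q}(\lambda)=\sum_{\substack{\mu\prec\lambda,\ |\mu|=k-q\\ \ell(\mu)\le n-1}}\psi_{\lambda/\mu}\,\frac{c_\lambda}{c_\mu\,[n-1]_\mu}.
\end{equation}
All terms are positive. If $\ell(\lambda)>n$, the sum is empty. If $\ell(\lambda)\le n$, the conditions $\mu\prec\lambda$ and $\ell(\mu)\le n-1$ say that $\mu_n=0$ and $\lambda_{i+1}\le\mu_i\le\lambda_i$ for $i<n$. Under these conditions, $|\lambda|-|\mu|$ takes exactly the integer values from $\lambda_n$ to $\lambda_1$. Thus
\begin{equation}\label{eq:support}
\widehat{F_q}(\lambda)\ne0\quad\Longleftrightarrow\quad\ell(\lambda)\le n\ \text{ and }\ \lambda_n\le q\le\lambda_1.
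\end{equation}
On the other hand, Lemma~\ref{lem:ind}(ii) shows that the transform of $\as^{(q)}_{k,n}$ vanishes when $\ell(\lambda)\le n$ and $\lambda_n<q$. So the transform of the $q$-th term vanishes unless $\ell(\lambda)\le n$ and $\lambda_n=q$. Fix such a $\lambda$.

If $q=0$, the value is
\[
\frac{[n-1]_\lambda}{[n]_\lambda}\cdot\frac1{[n-1]_\lambda}=\frac1{[n]_\lambda},
\]
as required. Suppose now that $q\ge1$, and put
\[
\nu=\lambda-(q^n),\qquad \mu=(\lambda_1,\dots,\lambda_{n-1})=\nu+(q^{n-1}).
\]
Then $\ell(\nu)\le n-1$. Since $[n]_{(q^n)}=[n]_{(q)}[n-1]_{(q^{n-1})}$, Lemma~\ref{lem:rect} gives
\begin{equation}\label{eq:R}
R:=\frac{[n-1]_\mu}{[n]_\lambda}=\frac1{[n]_{(q)}}\cdot\frac{[n+q\alpha-1]_\nu}{[n+q\alpha]_\nu}.
\end{equation}

We first evaluate \eqref{eq:Fq}, in which only this $\mu$ occurs. By (J3),
\[
P_\lambda(x_1,\dots,x_n)=(x_1\cdots x_n)^qP_\nu(x_1,\dots,x_n).
\]
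The coefficient of $x_n^q$ here is $P_\mu(x_1,\dots,x_{n-1})$, so $\psi_{\lambda/\mu}=1$. Applying Lemma~\ref{lem:rect} with $n$ rows and with $n-1$ rows, we obtain
\begin{equation}\label{eq:Fvalue}
\widehat{F_q}(\lambda)=\frac1{[n-1]_\mu}\cdot\frac{[n]_\lambda}{[n]_\nu}\cdot\frac{[n-1]_\nu}{[n-1]_\mu}
=\frac1{R\,[n-1]_\mu}\cdot\frac{[n-1]_\nu}{[n]_\nu}.
\end{equation}

Next we evaluate the higher ascension function. We have $[n+\alpha-1]_\lambda=[n+\alpha-1]_{(q^n)}[h]_\nu$. Because $\ell(\nu)\le n-1$, Proposition~\ref{prop:asds} applies to every factor in Definition~\ref{def:higher}, including $\ds_{m,n-1}$. Together with Lemma~\ref{lem:ind}(ii), \eqref{eq:Lhat} and \eqref{eq:R}, it gives
\begin{align*}
\widehat{\as^{(q)}_{k,n}}(\lambda)
&=\frac1{[n]_{(q)}^2}\cdot\frac{[h]_\nu}{[n+\alpha-1]_\nu}\cdot\left(\frac{[n+q\alpha-1]_\nu}{[n+q\alpha]_\nu}\right)^{2}\cdot\frac{[n+\alpha-1]_\nu}{[n-1]_\nu}\cdot\frac{[n]_\nu}{[h]_\nu}\\
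&=R^2\,\frac{[n]_\nu}{[n-1]_\nu}.
\end{align*}
Multiplying by \eqref{eq:Fvalue} yields $R/[n-1]_\mu=1/[n]_\lambda$. This proves Theorem~\ref{thm:main}.\qed

\subsection{Optimality}

\begin{Theorem}\label{thm:optimal}
Let $k\ge0$ and $n\ge1$. The following statements hold for each of the three groups.
\begin{enumerate}
\item[\rm(i)] Suppose that a Weingarten function of degree $k$ and dimension $n$ is a finite sum of terms
\[
a*\bigl((g*W_{k-q,n-1})\circ b\bigr),\qquad a\in\Z_k,\quad g\in\Z_{k-q},\quad b\in\Z_q,
\]
where $q$, $a$, $g$ and $b$ may vary from term to term. Then $q\ge\lfloor k/n\rfloor$ for at least one term.
\item[\rm(ii)] Let $0\le q\le k$. There exists $a\in\Z_k$ with $W_{k,n}=a*(W_{k-q,n-1}\circ\one_q)$ if and only if $q\in\{\lfloor k/n\rfloor,\lceil k/n\rceil\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\beta$ be the partition of $k$ into $n$ nonnegative parts that differ by at most $1$. Then $\beta_n=\lfloor k/n\rfloor$ and $\beta_1=\lceil k/n\rceil$.

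(i) If $q<\beta_n$, every $\mu\subset\beta$ of size $k-q$ has $n$ rows, so the transform of $g*W_{k-q,n-1}$ vanishes at $\mu$. By Lemma~\ref{lem:ind}(i), the transform of the corresponding term vanishes at $\beta$. But the transform of a Weingarten function is nonzero at $\beta$, by \eqref{eq:what}.

(ii) By (J5), a solution $a$ exists if and only if $\widehat{F_q}(\lambda)\ne0$ for all $\lambda\vdash k$ with $\ell(\lambda)\le n$. By \eqref{eq:support}, this means that $\lambda_n\le q\le\lambda_1$ for all these $\lambda$. Each of them satisfies $\lambda_n\le\beta_n$ and $\beta_1\le\lambda_1$. Hence the condition is equivalent to $\beta_n\le q\le\beta_1$.
\end{proof}

In particular, when $k\ge n$, no replacement for the function $\as_{k,n}$ can make \eqref{eq:CM} true. For the unitary group, non-central coefficients do not help either. Indeed, by the branching rule, $W_{j,n-1}\in\mathbb{C}[S_j]\subset\mathbb{C}[S_k]$ acts as zero in the irreducible representation $\beta$ whenever $j>k-\lfloor k/n\rfloor$.

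\subsection{Other choices of Weingarten functions}

If we do not insist on the Moore--Penrose inverse, the terms $q\ge1$ of Theorem~\ref{thm:main} can be replaced by one correction term. That term involves the same dimension and a lower degree.

\begin{Proposition}\label{prop:twoterm}
Let $k\ge n\ge1$, and let $w_{k,n-1}$ and $w_{k-n,n}$ be arbitrary Weingarten functions with the indicated degrees and dimensions. Then
\[
\as_{k,n}*w_{k,n-1}+\frac{\varepsilon_n\circ\bigl(\as_{k-n,n+\alpha}*L^{(1)}_{k-n,n}*w_{k-n,n}\bigr)}{n!\,\alpha(\alpha+1)\cdots(\alpha+n-1)}
\]
is a Weingarten function of degree $k$ and dimension $n$.
\end{Proposition}

\begin{proof}
We check \eqref{eq:what}. If $\ell(\lambda)<n$, the first term has transform $1/[n]_\lambda$ and the second has transform $0$. If $\ell(\lambda)=n$, the first has transform $0$, because $[n-1]_\lambda=0$. In that case, write $\lambda=\nu+(1^n)$. Since $[n+\alpha-1]_{(1^n)}=\alpha(\alpha+1)\cdots(\alpha+n-1)$, the transform of the second term is
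\[
\frac1{n!}\cdot\frac{[n+2\alpha-1]_\nu}{[n+\alpha-1]_\nu}\cdot\frac{[n+\alpha-1]_\nu}{[n+\alpha]_\nu}\cdot\frac{[n]_\nu}{[n+2\alpha-1]_\nu}\cdot\frac1{[n]_\nu}
=\frac1{n!\,[n+\alpha]_\nu}=\frac1{[n]_\lambda}.\qedhere
\]
\end{proof}

For the unitary group, the correction term is
\[
\frac1{(n!)^2}\,\varepsilon_n\circ\bigl(\as_{k-n,n+1}*\as_{k-n,n+1}*w_{k-n,n}\bigr).
\]

\begin{Remark}
Lowering the dimension requires no correction. For $\alpha=1$, Proposition~\ref{prop:asds} and \eqref{eq:what} show that $\ds_{k,n}*w_{k,n+1}$ is a Weingarten function in dimension $n$, for every $k$ and every Weingarten function $w_{k,n+1}$. This extends the descending formula of \cite[Proposition~3.7]{CM} beyond $k\le n$.
\end{Remark}

\section{A recursive formula with coefficients in closed form}\label{sec:closed}

\subsection{Partial ascension matrices}

In this section, $I$ ranges over the subsets of $\{1,\dots,2k\}$ for which $\M(I)$ is nonempty, and $j=|I|/2$. Let $\mathcal S_I\subset\M_k$ be the set of matchings $\fa\sqcup\fb$ with $\fa\in\M(I)$ and $\fb\in\M(I^c)$. Since $\mathcal S_I\cong\M(I)\times\M(I^c)$, any $f\in\Z_j$ and $g\in\Z_{k-j}$ define a square matrix $f\otimes g$ indexed by $\mathcal S_I$.

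\begin{Definition}
For $z>0$ and $0\le d\le j$, put
\[
a_{k,j,z}(d)=\sum_{t=0}^d\binom dt\frac{(-1)^{j-t}}{[z]_{(k-t)}}.
\]
The \emph{partial ascension matrix} $A_{I,z}$, indexed by $\mathcal S_I\times\M_k$, is
\[
A_{I,z}(\fa\sqcup\fb,\fm)=\eta^{\ell(\fa\sqcup\fb,\fm)-k}\,a_{k,j,z}(|\fa\cap\fm|).
\]
\end{Definition}

For $j=k$, this is the matrix of $\as_{k,z}$. For $\alpha=1$, $z=k=n$ and $j=n-1$, its entries are the coefficients in \cite[Theorem~3.10]{CM}. We also note that $W_{q,1}=\one_q/[1]_{(q)}^2$, by (J2).

\begin{Theorem}\label{thm:closed}
For each of the groups $\UU(n)$, $\OO(n)$ and $\Sp(n)$, and for all $k\ge0$ and $n\ge1$, we have the matrix identity
\begin{equation}\label{eq:closed}
W_{k,n}=\sum_I A_{I,n}^{\top}\,\bigl(W_{j,n-1}\otimes W_{k-j,1}\bigr)\,A_{I,n}.
\end{equation}
If the $W_{j,n-1}$, $0\le j\le k$, are replaced by arbitrary Weingarten functions in dimension $n-1$, the right-hand side is still a Weingarten function in dimension $n$.
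\end{Theorem}

For $\UU(n)$ and $\OO(n)$, the matrix $A_{I,n}$ does not depend on $\fb$, and $|\M(I^c)|=[1]_{(k-j)}$. The formula then simplifies to
\begin{equation}\label{eq:closedUO}
W_{k,n}(\fm,\fn)=\sum_I\sum_{\fa,\fa'\in\M(I)}a_{k,j,n}(|\fa\cap\fm|)\;W_{j,n-1}(\fa,\fa')\;a_{k,j,n}(|\fa'\cap\fn|).
\end{equation}

\begin{Example}
For $\OO(2)$ and $k=2$, the sets $I$ of sizes $0$, $2$ and $4$ contribute to \eqref{eq:closedUO} as follows:
\[
\tfrac1{64}+\tfrac{22}{64}+\tfrac1{64}=\tfrac38\quad(\fm=\fn),\qquad
\tfrac1{64}-\tfrac{10}{64}+\tfrac1{64}=-\tfrac18\quad(\fm\ne\fn).
\]
These are the values found in Example~\ref{ex:22}.
\end{Example}

\subsection{Proof of the theorem}

Let $E_I$ be the matrix that restricts a vector indexed by $\M_k$ to $\mathcal S_I$, and put $\Gamma_I(z)=G_{j,z-1}\otimes G_{k-j,1}$. We need two identities:
\begin{equation}\label{eq:two}
A_{I,z}\,G_{k,z}=\Gamma_I(z)\,E_I,\qquad \sum_IE_I^\top\,\Gamma_I(z)\,E_I=G_{k,z}.
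\end{equation}

For the first, apply Lemma~\ref{lem:loops} with $u=1$, $\fs=\fa\sqcup\fb$ and $B=\fb$. The value $v_T(\fm)$ is $\eta^{\ell(\fs,\fm)-k}$ if $\fs\setminus T\subset\fa\cap\fm$, and zero otherwise. Grouping the sets $T$ by $t=|\fs\setminus T|$ shows that the left-hand side of the lemma is the entry $(A_{I,z}G_{k,z})(\fs,\fn)$. The right-hand side vanishes unless $\fn\in\mathcal S_I$. In that case, each loop in $I$ has weight $z-1$ and each loop in $I^c$ has weight $1$, which gives $\Gamma_I(z)(\fs,\fn)$.

For the second identity, the sets $I$ that contribute to the $(\fm,\fn)$ entry are the unions of loops formed by $\fm$ and $\fn$. Their contributions add up to $\eta^{\ell-k}((z-1)+1)^\ell$, where $\ell=\ell(\fm,\fn)$.

Now let $w_{j,n-1}$, $0\le j\le k$, be arbitrary Weingarten functions, and put
\[
V_I=w_{j,n-1}\otimes W_{k-j,1},\qquad X=\sum_IA_{I,n}^\top V_IA_{I,n}.
\]
The matrix $X$ is invariant under relabelling, so it belongs to $\Z_k$. Since $\Gamma_I(n)V_I\Gamma_I(n)=\Gamma_I(n)$, the identities \eqref{eq:two} give
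\[
G_{k,n}XG_{k,n}=\sum_IE_I^\top\,\Gamma_I(n)V_I\Gamma_I(n)\,E_I=G_{k,n}.
\]
Thus $X$ is a Weingarten function.

Finally, take $w_{j,n-1}=W_{j,n-1}$. To show that $X=W_{k,n}$, it remains to prove that $X$ annihilates $K=\ker G_{k,n}$. We now have $V_I=V_I^2\,\Gamma_I(n)$, so \eqref{eq:two} yields
\begin{equation}\label{eq:kill}
V_IE_Iv=V_I^2A_{I,n}G_{k,n}v=0\qquad\text{for all }v\in K.
\end{equation}
Let $v\in K$, and let $z\ne n$ be close to $n$. Then $G_{k,z}$ is invertible and commutes with $G_{k,n}$, so $v'=G_{k,z}^{-1}v$ lies in $K$. Since $V_I$ commutes with $\Gamma_I(z)$, it follows from \eqref{eq:two} and \eqref{eq:kill} that
\[
V_IA_{I,z}v=V_I\Gamma_I(z)E_Iv'=\Gamma_I(z)V_IE_Iv'=0.
\]
The entries of $A_{I,z}$ are continuous for $z>0$. Letting $z\to n$, we get $V_IA_{I,n}v=0$ for every $I$, and hence $Xv=0$. This proves Theorem~\ref{thm:closed}.\qed

\begin{Remark}
Suppose that $j\le n-1$ and $k-j\le1$. Then $G_{k,n}$ and $\Gamma_I(n)$ are both invertible, and the first identity in \eqref{eq:two} can be solved directly:
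\[
E_IW_{k,n}=\bigl(W_{j,n-1}\otimes W_{k-j,1}\bigr)A_{I,n}.
\]
For the unitary group, the case $j=k$ is \cite[Theorem~3.3]{CM}, and the case $k=n$, $j=n-1$ is \cite[Theorem~3.10]{CM}. So both formulas of \cite{CM}, and their orthogonal and symplectic versions, follow from the same count of loops.
\end{Remark}

\end{document}
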